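\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\st}{st}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\let\ol\overline
\let\defn\emph

\title{Countably categorical pseudofinite groups}
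\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite structure is \defn{pseudofinite} if each sentence true in it has a finite model, and \defn{$\omega$-categorical} if its theory has a unique countable model. We show that a group with both properties is finite-by-abelian-by-finite, as conjectured by Macpherson and Tent. We also prove the analog for rings. Both results come from a theorem on bilinear maps, whose proof uses a Hall-type criterion for a space of matrices over a prime field to contain a matrix of full rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A group is \defn{finite-by-abelian-by-finite} if it has a normal subgroup of finite index whose derived subgroup is finite. Many tameness hypotheses force an $\omega$-categorical group to have this form. The first results are due to Baur, Cherlin, and Macintyre \cite{BCM}, in the superstable case. Later work treated supersimple theories (Evans and Wagner \cite{EW}), smoothly approximable structures (Cherlin and Hrushovski \cite{CH}), theories of finite burden (Dobrowolski and Wagner \cite{DW}), and finite dimensional theories (Invitti \cite{In}). Each of these arguments uses a rank that bounds chains of definable subgroups.

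Macpherson and Tent \cite[Conjecture~1.1]{MT} conjectured that pseudofiniteness is enough. Using a theorem of Macpherson \cite{Ma}, they showed that an $\omega$-categorical pseudofinite group is nilpotent-by-finite, and they reduced the conjecture to $p$-groups of class two. They also showed that several known groups of class two, including the existentially closed ones of odd prime exponent, are not pseudofinite.

Counting gives a notion of dimension in a pseudofinite structure, but a poorly behaved one. It is not well-founded, and two sets defined by parameters of the same type can have unrelated sizes. The purpose of this paper is to overcome these difficulties and prove the conjecture.

\subsection{Results}

All languages are countable. Our main theorem is:

\begin{theorem} \label{thm:groups}
An $\omega$-categorical pseudofinite group has a definable normal subgroup of finite index whose derived subgroup is finite.
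\end{theorem}

Macpherson and Tent also formulated their conjecture for rings. We prove:

\begin{theorem} \label{thm:rings}
An $\omega$-categorical pseudofinite associative ring or Lie ring has a definable ideal $I$ of finite index such that $I^2$ is finite.
\end{theorem}

Both follow from the next result. In the language of \cite{DW}, it says that bilinear maps are virtually almost trivial.

\begin{theorem} \label{thm:bilinear}
Let $\beta \colon A \times B \to C$ be a bi-additive map of abelian groups interpretable in an $\omega$-categorical pseudofinite structure. Then there are definable subgroups $A_0 \subset A$ and $B_0 \subset B$ of finite index such that $\beta(A_0,B_0)$ generates a finite group.
\end{theorem}

The essential case is a bilinear map $V \times U \to W$ over a prime field, and the proof has three steps. First, we show that once elements of finite rank are discarded, the dimensions of $U$ and $V$ have finite ratio. Second, we rule out maps in which all annihilators are finite: for such a map, a tuple of bounded length can encode arbitrarily many definable subspaces. Third, starting from any counterexample, we use a random linear code to build a map with finite annihilators.

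Random choices often give a linear map that is only nearly injective, and first-order logic cannot tell a small infinite kernel from a large one. We get exact injectivity from Theorem~\ref{thm:hall}, which may be of independent interest. It is a linear relative of the Aharoni--Haxell matching theorem \cite{AH}.

\subsection{Questions}

Two problems are left open by this work:
\begin{itemize}
\item Can one explicitly bound the index and the order in Theorem~\ref{thm:groups} in terms of the number of $n$-types, for some absolute constant $n$?
\item Does Theorem~\ref{thm:bilinear} extend to multilinear maps, with the conclusion phrased in terms of partition rank?
\end{itemize}

\subsection{Outline}

In \S \ref{s:prelim}, we collect preliminaries, and in \S \ref{s:hall} we prove the Hall-type theorem. The three steps above occupy \S \ref{s:balance}--\ref{s:codes}. The theorems are deduced in \S \ref{s:main}.

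\subsection{Notation}

We write $x$ and $y$ for non-negative hyperreal numbers.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[$k$] the field with $p$ elements, $p$ prime; ``space'' means $k$-vector space
\item[$x \lesssim y$] $x \le cy$ for some standard $c$
\item[$x \ll y$] $cx \le y$ for every standard $c$
\item[$\st(x)$] the standard part of $x$
\item[$\log$] the logarithm to base $p$
\end{description}

\section{Preliminaries} \label{s:prelim}

\subsection{Ultraproducts}

Fix a non-principal ultraproduct $\cM$ of a sequence of finite structures, and assume its theory is $\omega$-categorical. ``Definable'' means interpretable in $\cM$ with finitely many parameters. An \defn{internal} object is an ultraproduct of finite objects; definable objects are internal. Subspaces, linear maps, and duals are understood to be internal. Thus dimensions are hyperintegers, and statements of finite linear algebra apply by {\L}o\'s's theorem. The word ``finite'' always has its standard meaning. We use overspill freely.

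A \defn{conjugate} of a definable object is obtained by replacing its parameters with a tuple of the same type. We need the following facts.
\begin{enumerate}[(F1)]
\item A definable set has boundedly many subsets definable over a tuple of given length. A property of tuples that depends only on their type over a fixed finite set is definable.
\item The finite members of a definable family of sets have bounded size.
\item The span of a definable subset $Z \ni 0$ of a definable space is $Z+\cdots+Z$, for some finite number of summands. In particular, it is definable.
\item The chains in a definable family of sets have bounded length.
\end{enumerate}
The first is the Ryll-Nardzewski theorem, and the next two follow from it. The last is the absence of the strict order property \cite[Lemma~2.1]{MT}.

\subsection{Bilinear maps}

Let $\beta \colon V \times U \to W$ be a definable bilinear map of spaces, written $(v,u) \mapsto vu$. For subspaces $A \subset V$ and $B \subset U$, let $AB$ be the span of the products. If $A$ and $B$ are definable then so is $AB$, by (F3), and
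\begin{equation} \label{eq:width}
\dim AB \lesssim \dim A+\dim B.
\end{equation}
We write $\ann$ for annihilators, on either side, and put $\rk u=\dim Vu$. The elements of finite rank form a subspace $U_{\fin}$, which is definable by (F2). Every definition and result has a transposed version, with $U$ and $V$ interchanged.

\begin{lemma} \label{lem:fin}
There is a definable $V_0 \subset V$ of finite codimension and a finite $W_0 \subset W$ such that $V_0 U_{\fin} \subset W_0$.
\end{lemma}

\begin{proof}
We claim that $V_0=\ann(u_1,\ldots,u_n)$ and $W_0=Vu_1+\cdots+Vu_n$ work for some $u_i \in U_{\fin}$. If not, we can recursively find $u_i \in U_{\fin}$, $v_i \in V$, and $\lambda_i \in W^*$ such that $\lambda_i(v_iu_i) \ne 0$, and $\lambda_i(v_ju_l)=0$ whenever $l<\max(i,j)$. Put $u=\sum_{l \le n} c_lu_l$. Choosing $c_n, \ldots, c_1$ in turn, we can make the minor $\det(\lambda_i(v_ju))_{l \le i,j \le n}$ non-zero for each $l$. Then $\rk u \ge n$. As $n$ is arbitrary, this contradicts (F2).
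\end{proof}

We call $V_0 \times U/U_{\fin} \to W/W_0$ a \defn{reduction} of $\beta$. Every non-zero element of $U/U_{\fin}$ has infinite rank for this map.

\subsection{Kronecker modules}

An \defn{$m$-Kronecker module} is a pair of spaces $X=(X_0,X_1)$ with $m$ linear maps $X_0 \to X_1$. Its dual is $X^*=(X_1^*,X_0^*)$. Let $\theta>0$. We say $X$ is \defn{$\theta$-small} if each quotient $Q$ satisfies $\dim Q_1 \le \theta \dim Q_0$, and \defn{$\theta$-large} if each submodule $S$ satisfies $\dim S_1 \ge \theta \dim S_0$. Duality exchanges $\theta$-large and $\theta^{-1}$-small modules.

Let $F_{\theta}(X)$ be the largest submodule $S$ maximizing $\theta \dim S_0-\dim S_1$; this is a step of the Harder--Narasimhan filtration. It is the largest $\theta$-small submodule, and $X/F_{\theta}(X)$ is $\theta$-large. Its formation commutes with direct sums and, by Galois descent, with extension of scalars. Both classes of modules are therefore stable under these operations.

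A tuple $\bar{u} \in U^m$ makes $(V,W)$ into an $m$-Kronecker module, denoted $M(\bar{u})$.

\begin{proposition} \label{prop:baur}
Given $m$, there is a standard $n$ such that every $M(\bar{u})$ is an internal direct sum of modules of dimension at most $n$. For standard $\theta$, the submodule $F_{\theta}(M(\bar{u}))$ is uniformly definable over $\bar{u}$.
\end{proposition}

\begin{proof}
We use Baur's theorem \cite{Ba}: a countable $\omega$-categorical module over a countable ring is a direct sum of finite modules. Let $R$ be the path algebra, and let $Z$ be an internally indecomposable summand of $M(\bar{u})$. Positive primitive (pp) formulas that are equivalent in $M(\bar{u})$ are equivalent in $Z$. By pp-elimination of quantifiers (see \cite[\S 1]{Zi}), $Z$ is finite or $\omega$-categorical. Baur's theorem thus gives a non-zero finite pure submodule $X \subset Z$.

By purity, $\Hom_k(X,k) \otimes_R X \to \Hom_k(X,k) \otimes_R Z$ is injective. This is a first-order condition, so it holds in almost all factors $Z_i$ of $Z$. Dualizing, $\Hom_R(Z_i,X) \to \Hom_R(X,X)$ is surjective. Thus $X$ splits off internally, and $Z=X$. The dimensions of all such $Z$, for all $\bar{u}$, form an internal set of standard integers, which must be bounded.

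Finally, $F_{\theta}(M(\bar{u}))$ is spanned by the images of maps from the finitely many $\theta$-small modules of dimension at most $n$. It is therefore definable by (F3).
\end{proof}

\section{A Hall-type theorem} \label{s:hall}

\subsection{Statement}

In \S \ref{s:hall}, all spaces have finite dimension. Let $T$ be a trilinear form on $X \times Y \times Z$. A \defn{null triple} is a triple of subspaces $(X',Y',Z')$ on whose product $T$ vanishes. We say $T$ is \defn{$(a,b)$-Hall} if every null triple satisfies
\[
\dim X' \le a \codim Y'+b \codim Z'.
\]

\begin{theorem} \label{thm:hall}
Suppose $T$ is $(c,c)$-Hall, with $c>0$, and let $m \ge 8c$ be an integer. Then there exist $y_1,\ldots,y_m \in Y$ such that the map $X \to (Z^*)^m$ given by $x \mapsto (T(x,y_i,-))_i$ is injective.
\end{theorem}

The point is that $m$ does not depend on the dimensions, even though $k$ is a fixed finite field. We will often check the hypothesis with the following lemma.

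\begin{lemma} \label{lem:sum}
If $T_1, \ldots, T_n$ are $(a,b)$-Hall forms on $X_i \times Y \times Z_i$ then the form $\sum_i T_i(x_i,y,z_i)$ on $(\bigoplus X_i) \times Y \times (\bigoplus Z_i)$ is $(na,b)$-Hall. The same holds with the roles of the last two factors reversed.
\end{lemma}

\begin{proof}
Let $(X',Y',Z')$ be null. Let $X_i'$ be the image in $X_i$ of the elements of $X'$ whose coordinates before $i$ vanish. Let $Z_i'$ be the image in $Z_i$ of the elements of $Z'$ whose coordinates after $i$ vanish. Then $(X_i',Y',Z_i')$ is null for $T_i$. Add the resulting inequalities.
\end{proof}

\subsection{Rank loci}

Put $\ol{X}=X \otimes \ol{k}$. For $x \in \ol{X}$, let $\rk x$ be the rank of the bilinear form $T(x,-,-)$. The next proof combines the descent argument of Kempf \cite{Ke} and Derksen \cite{De} with a tangent space argument as in \cite{AKZ,CM}.

\begin{proposition} \label{prop:loci}
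If $T$ is $(c,c)$-Hall then the variety $\{x \in \ol{X} \mid \rk x \le r\}$ has dimension at most $4cr$, for all $r \ge 0$.
\end{proposition}

\begin{proof}
We first show that $T$ is $(2c,2c)$-Hall over $\ol{k}$. A \defn{weighting} of a $\ol{k}$-vector space is a function $\nu$ from its non-zero vectors to $[0,1]$ that admits an adapted basis, meaning $\nu(\sum a_ie_i)=\max_{a_i \ne 0} \nu(e_i)$. Put $|\nu|=\sum \nu(e_i)$ and $\|\nu\|^2=\sum \nu(e_i)^2$.

Consider triples of weightings such that $\nu_X(x)+\nu_Y(y)+\nu_Z(z) \ge 1$ whenever $T(x,y,z) \ne 0$. This condition can be checked on adapted bases. Choose a triple minimizing the cost $|\nu_X|+2c|\nu_Y|+2c|\nu_Z|$, and, subject to this, minimizing $\|\nu_X\|^2+\|\nu_Y\|^2+\|\nu_Z\|^2$. A minimizer exists since $T$ has finitely many possible supports with respect to triples of bases. It is unique, since any two weightings have a common adapted basis, in which they can be averaged. Its filtrations are therefore defined over $k$.

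For $0<t<1$, the subspaces $\{\nu_X<1-t\}$, $\{\nu_Y \le t/2\}$, and $\{\nu_Z \le t/2\}$ form a null triple defined over $k$. Integrating the Hall inequality over $t$ gives $\dim X-|\nu_X| \le 2c|\nu_Y|+2c|\nu_Z|$. Thus every cost is at least $\dim X$. A null triple over $\ol{k}$ gives $\{0,1\}$-valued weightings of cost $\codim X'+2c\codim Y'+2c\codim Z'$, and the claim follows.

Now let $x$ be a general point of a component of the locus. The tangent space to the component at $x$ forms a null triple with the two kernels of $T(x,-,-)$, by the usual description of tangent spaces to determinantal varieties. Its dimension is thus at most $4c \rk x$.
\end{proof}

\subsection{Existence of an injective map}

We now apply a hypercohomology argument in the style of Gruson, Lazarsfeld, and Peskine \cite{GLP} to a complex of the kind introduced in \cite{BGG}.

\begin{proposition} \label{prop:inj}
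Suppose $\{x \in \ol{X} \mid \rk x \le r\}$ has dimension at most $r/2$, for all $r \ge 0$. Then there is $y \in Y$ such that $x \mapsto T(x,y,-)$ is injective.
\end{proposition}

\begin{proof}
We may assume $n=\dim X \ge 1$. Let $y_i$ and $z_j$ be coordinates on $Y$ and $Z$. Let $R$ be the tensor product of $\ol{k}[y_i]/(y_i^p)$ with the exterior algebra on the $z_j$, and let $R_j$ be its piece of bidegree $(j,j)$. An element $x \in \ol{X}$ gives an element $\theta_x=T(x,-,-)$ of $R_1$ with square zero. We thus have a map of algebras $\bigwedge^{\bullet} \ol{X} \to R_{\bullet}$.

If $x$ has rank $r$ then $\theta_x=y_1z_1+\cdots+y_rz_r$ in suitable coordinates. Multiplication by $yz$ on $\ol{k}[y]/(y^p) \otimes \bigwedge(z)$ has cohomology spanned by $y^{p-1}$ and $z$. By the K\"unneth formula, the cohomology of $(R,\theta_x)$ lies in total degrees at least $r$. In particular, $(R_{\bullet},\theta_x)$ is exact at $R_j$ if $2j<r$.

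Dualizing, we obtain a complex of vector bundles $C_j=R_j^* \otimes \cO(-j)$ on the projective space $\bP$ of lines in $\ol{X}$. Its homology sheaf $\cH_j$ is supported where $\rk x \le 2j$. This locus has dimension less than $j$ in $\bP$, and is empty if $j=0$. Thus $H^j(\bP,\cH_j)=0$ for all $j$, and so the hypercohomology group $\mathbb{H}^0(C)$ vanishes.

We have a map from $C$ to the Koszul complex $K_j=(\bigwedge^j \ol{X})^* \otimes \cO(-j)$ that is the identity in degree zero. Suppose $\bigwedge^n \ol{X} \to R_n$ vanishes. Then this map lands in the subcomplex $K_{<n}$. Since $\cO(-1), \ldots, \cO(-n+1)$ have no cohomology, the inclusion $\cO \to K_{<n}$ is an isomorphism on $\mathbb{H}^0$. But it factors through $C$, which is a contradiction.

Therefore some $n \times n$ minor of the matrix of $x \mapsto T(x,y,-)$, viewed as a polynomial in $y$, contains a monomial with all exponents less than $p$. The minor is homogeneous, so this monomial survives reduction modulo the $y_i^p-y_i$. Hence the minor is non-zero at some point of $Y$.
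\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Consider the form $\sum_i T(x,y_i,z_i)$ on $X \times Y^m \times Z^m$. All ranks have been multiplied by $m$, so Proposition~\ref{prop:loci} shows that Proposition~\ref{prop:inj} applies.
\end{proof}

\section{Comparison of dimensions} \label{s:balance}

\subsection{Set-up}

Fix a definable bilinear map $V \times U \to W$. For a subspace $Y \subset U$, not necessarily definable, put
\[
\rho(Y)=\min_{A \subset V} \, (\codim A+8 \dim AY).
\]
Our goal in \S \ref{s:balance} is the following result.

\begin{theorem} \label{thm:balance}
If $U_{\fin}=0$ then $\dim Y \lesssim \rho(Y)$ for all $Y \subset U$.
\end{theorem}

We say $Y$ is \defn{thick} if $\rho(Y)-\rho(Y') \ll \dim Y/Y'$ for all $Y' \subset Y$.

\begin{lemma} \label{lem:thick}
For every infinite $h$, each $Y_0 \subset U$ has a thick subspace of codimension at most $h\rho(Y_0)$. In particular, if $Y_0 \ne 0$ and $\rho(Y_0) \ll \dim Y_0$ then $Y_0$ has a non-zero thick subspace.
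\end{lemma}

\begin{proof}
Take $Y \subset Y_0$ minimizing $\dim Y_0/Y+h\rho(Y)$.
\end{proof}

The next proposition shows that a thick subspace, though arbitrary, determines a definable object of bounded complexity.

\begin{proposition} \label{prop:define}
Let $Y$ be thick, let $A$ attain the minimum in $\rho(Y)$, and put $W'=AY$. Let $\theta$ and $n$ be standard positive integers.
\begin{enumerate}[(a)]
\item There is $\bar{u} \in Y^{\theta+64}$ such that $(A,W')=F_{\theta}(M(\bar{u}))$.
\item There is $\bar{v} \in A^n$ such that the map $Y \to (W')^n$ given by $u \mapsto (v_iu)_i$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\epsilon>0$ be standard. For all $B \subset V$ and $Y' \subset Y$, we have
\[
\codim B+8\dim BY' \ge \codim A+8 \dim W'-\epsilon \dim Y/Y'.
\]
Taking $B \supset A$ shows that the natural form on $V/A \times Y \times (W/W')^*$ is $(\epsilon,8)$-Hall. Taking $B \subset A$ shows that the one on $(W')^* \times Y \times A$ is $(\epsilon,1/8)$-Hall. By Lemma~\ref{lem:sum}, the $n$-fold sum of the latter is $(1/8,1/8)$-Hall. Theorem~\ref{thm:hall}, with the vector taken in $A^n$, now gives (b).

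Put $m=\theta+64$. For $\bar{u} \in Y^m$, the pair $M'=(A,W')$ is a submodule of $M=M(\bar{u})$. Put $E(\bar{u})=M/M' \oplus (M')^*$; its underlying spaces $E_0$ and $E_1$ do not depend on $\bar{u}$. Let $X$ be the direct sum of all $\theta$-small modules whose dimension is at most the bound in Proposition~\ref{prop:baur}, up to isomorphism. It suffices to find $\bar{u}$ with $\Hom(X,E(\bar{u}))=0$. Indeed, $F_{\theta}(M)$ is a sum of summands of $X$, so it then maps to zero in $M/M'$. Similarly, $M/F_{\theta}(M)$ is a direct sum of modules whose duals are summands of $X$, so $M'$ maps to zero in it.

Since $X$ is $\theta$-small, the map $X_0^m \to X_1$ is surjective. Let $R$ be its kernel. A map $f \colon X_0 \to E_0$ extends to a homomorphism exactly when $(u_i \circ f)_i \colon X_0^m \to E_1$ kills $R$. This defines a trilinear form $T$ on $\Hom(X_0,E_0) \times Y^m \times \Hom(R,E_1)^*$, to which we apply Proposition~\ref{prop:inj}.

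Extend scalars to $\ol{k}$ in each factor of the ultraproduct. Given $f$, let $D$ be the image of the map $Y \to \Hom(X_0,E_1)$ defined by $u \mapsto u \circ f$. By Lemma~\ref{lem:sum}, the form on $\Hom(X_0,E_0) \times Y \times \Hom(X_0,E_1)^*$ is $(8,8)$-Hall over $k$. Thus the locus where $\dim D \le r$ has dimension at most $32r$, by Proposition~\ref{prop:loci}.

The rank of $f$ for $T$ is $m \dim D-\dim D'$, where $D'=D^m \cap \Hom(X_1,E_1)$. Now $(D',D)$ is a submodule of $X^* \otimes E_1$, which is $\theta^{-1}$-large. Hence $\dim D' \le \theta \dim D$, and the rank of $f$ is at least $64 \dim D$. This verifies the hypothesis of Proposition~\ref{prop:inj}.
\end{proof}

\subsection{Small spaces of operators}

Let $U$ be a definable space of dimension $N$, and let $\Lambda \times U \to E$ be an internal bilinear map. For a linearly independent tuple $\bar{\lambda} \in \Lambda^t$, put
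\[
R(\bar{\lambda})=\{\bar{u} \in U^t \mid \lambda_1u_1+\cdots+\lambda_tu_t=0\}.
\]
A \defn{$t$-formula} $G$ is a pp-formula in the language of spaces with an extra $t$-ary predicate. Interpreting the predicate as $R(\bar{\lambda})$ gives a subspace $G(\bar{\lambda})$ of a power of $U$. Two subspaces are \defn{close} if their intersection has codimension $\ll N$ in each.

\begin{lemma} \label{lem:cheap}
The following conditions cannot all hold.
\begin{enumerate}[(a)]
\item $\Lambda$ is infinite, $\dim \Lambda \ll N$, and $\dim E \lesssim N$.
\item Every non-zero $\lambda \in \Lambda$ has kernel of dimension $\ll N$.
\item For each $t$, every $R(\bar{\lambda})$ is close to a member of one definable family of subspaces.
\item For all $t$-formulas $G$ in one variable, and all $t$, the sets $\bigcup_{\bar{\lambda}} G(\bar{\lambda})$ are definable over one finite set of parameters.
\end{enumerate}
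\end{lemma}

\begin{proof}
Suppose they hold. The subquotients of powers of $U$ given by $t$-formulas form an abelian category. Let $\cA_t$ be its quotient by the Serre subcategory of objects that have dimension $\ll N$ for every independent $\bar{\lambda}$. Replacing $R(\bar{\lambda})$ by a close subspace replaces $G(\bar{\lambda})$ by a close subspace. Thus, by (c) and (F1), each power of $U$ has finitely many subobjects in $\cA_t$. We can regard a $t$-formula as a $t'$-formula for $t' \ge t$, and we can make an invertible linear substitution in $\bar{\lambda}$. Neither operation affects whether an object is zero.

For $G \subset U$, put $\delta(G)=\st(\max_{\bar{\lambda}} \dim G(\bar{\lambda})/N)$. Since $\dim \Lambda \ll N$, this is also the standard part of $\log|\bigcup G(\bar{\lambda})|/N$. By (d) and (F1), $\delta$ takes finitely many values, over all $t$ and $G$. Call $(G,y)$ \defn{free} if $G \ne 0$ in $\cA_t$, $y \le t$, and the kernel of $(\lambda_1,\ldots,\lambda_y) \colon G^y \to E$ is zero in $\cA_t$. This implies $y\delta(G) \le \st(\dim E/N)$, so $y$ is bounded. Also, $(U,1)$ is free by (b). Fix a free pair $(G,y)$ with $y$ maximal, where $G$ is a $t$-formula.

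Let $s$ be large, and let $G' \subset G$ be simple in $\cA_{t+s}$. Its endomorphism ring $D$ is a finite field, by the theorems of Schur and Wedderburn. Let $\mu$ be a non-zero combination of $\lambda_{t+1},\ldots,\lambda_{t+s}$. By maximality of $y$, the map $(\lambda_1,\ldots,\lambda_y,\mu) \colon (G')^{y+1} \to E$ has non-zero kernel. This kernel injects into the last factor, and so maps onto it. Thus $\mu=\sum_{i \le y} \lambda_i d_i(\mu)$ on $G'$, with $d_i(\mu) \in D$. By (b), distinct $\mu$ give distinct tuples $(d_i(\mu))$.

The map $d_i(\mu)$ is a restriction of the relation
\[
\Gamma_i=\{(g,g_i) \mid \mu g=\lambda_1g_1+\cdots+\lambda_yg_y \text{ with } g,g_1,\ldots,g_y \in G\}.
\]
This is a $(t+1)$-formula in $(\lambda_1,\ldots,\lambda_t,\mu)$, and it is single-valued in $\cA_{t+1}$ since $(G,y)$ is free. As $U^2$ has finitely many subobjects in $\cA_{t+1}$, there are $a<b$, independent of $s$ and $\mu$, such that the iterates $\Gamma_i^a$ and $\Gamma_i^b$ agree for all $i$. Hence $d_i(\mu)^a=d_i(\mu)^b$. It follows that $p^s-1 \le b^y$, which is false for large $s$.
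\end{proof}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
Suppose the theorem fails. By Lemma~\ref{lem:thick}, there is a non-zero thick subspace. For a pair of subspaces $(A,W')$ of $(V,W)$, put
\[
U'=\{u \in U \mid Au \subset W'\}, \qquad r=\codim A+8\dim W'.
\]
Call the pair \defn{admissible} if $r>0$ and the conclusions of Proposition~\ref{prop:define} hold for all $\theta$ and $n$, with $U'$ in place of $Y$. Each non-zero thick $Y$ gives an admissible pair with $r=\rho(Y)$. An admissible pair has the form $F_1(M(\bar{u}))$ with $\bar{u} \in U^{65}$, and admissibility depends only on the type of $\bar{u}$. The admissible pairs thus form a definable family, by (F1). Fix one with $r$ minimal, and put $N=\dim U'$.

Condition (b) gives $\dim W' \ll N$. Condition (a) and \eqref{eq:width} give
\[
\theta \codim A \le \dim (VU'+W')/W' \lesssim \codim A+N
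\]
for every $\theta$, with an implied constant independent of $\theta$. Thus $r \ll N$. Since $U' \ne 0$ and $U_{\fin}=0$, the number $r$ is infinite. By minimality and Lemma~\ref{lem:thick},
\begin{equation} \label{eq:minimal}
Y \subset U' \text{ and } \rho(Y)<r \quad \implies \quad \dim Y \lesssim r.
\end{equation}
We now consider two cases.

\textit{Case 1: $V/A$ is infinite.} Consider the definable map $V/A \times U' \to (VU'+W')/W'$. The kernel of a non-zero element of $V/A$ has $\rho<r$, so has dimension $\ll N$ by \eqref{eq:minimal}. All conditions of Lemma~\ref{lem:cheap} hold, a contradiction.

\textit{Case 2: $V/A$ is finite.} Then $W'$ is infinite. By \eqref{eq:minimal}, for each non-zero $\lambda \in (W')^*$,
\begin{equation} \label{eq:lambda}
\dim \{u \in U' \mid \lambda(Au)=0\} \ll N.
\end{equation}
We would like to apply Lemma~\ref{lem:cheap} to the action of $(W')^*$ from $U'$ to $A^*$. We must first make $A$ smaller.

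Let $L \subset (W')^*$ have large finite dimension. The space $\{v \in A \mid L(vU')=0\}$ has codimension $\lesssim N$ in $A$. For the transposed map $U' \times A \to W'$, the function $\rho$ is bounded by $8\dim W' \ll N$. Lemma~\ref{lem:thick} therefore gives a thick $Y \subset A$ of codimension $\lesssim N$ with $L(YU')=0$. Let $U_1 \subset U'$ attain the minimum in $\rho(Y)$; it has codimension $\ll N$. By Proposition~\ref{prop:define}, the pair $(U_1,YU_1)$ belongs to a definable family independent of $L$. The space $W_1=W'/YU_1$ has dimension at least $\dim L$, so by (F2) we can choose $L$ to make it infinite. Put $V_1=A/\{v \in A \mid vU_1 \subset YU_1\}$. We have a definable map $V_1 \times U_1 \to W_1$ with $\dim V_1 \lesssim N$.

We claim that the associated map $W_1^* \times U_1 \to V_1^*$ satisfies the conditions of Lemma~\ref{lem:cheap}. Condition (a) is clear, and (b) follows from \eqref{eq:lambda}.

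For (c), consider the map $V_1 \times U_1^t \to W_1^t$, for which $\rho \le 8t\dim W_1 \ll N$. View $\bar{\lambda}$ as a functional on $W_1^t$. Choose a thick $Z \subset R(\bar{\lambda})$ of codimension $\ll N$, and let $B \subset V_1$ attain the minimum in $\rho(Z)$. By Proposition~\ref{prop:define}, the space $Z'=\{\bar{u} \mid B\bar{u} \subset BZ\}$ belongs to a definable family independent of $\bar{\lambda}$. It contains $Z$. Since $\bar{\lambda}$ kills $BZ'$, the intersection $Z' \cap R(\bar{\lambda})$ has codimension at most $\codim B \ll N$ in $Z'$. Thus $Z'$ is close to $R(\bar{\lambda})$.

For (d), fix values for all variables, free and bound, of a $t$-formula. The clauses involving the predicate say that $\bar{\lambda}$ kills a certain subspace $S \subset W_1^t$, which is uniformly definable from these values. There is an independent $\bar{\lambda}$ killing $S$ if and only if there exist $w_1,\ldots,w_t \in W_1$ with the following property: every matrix $(c_{ij})$ over $k$ with $(\sum_j c_{ij}w_j)_i \in S$ has trace zero. Indeed, this property says that the requirements $\bar{\lambda}(S)=0$ and $\lambda_i(w_j)=\delta_{ij}$ are consistent. It is first-order, so (d) holds. We again have a contradiction.
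\end{proof}

\subsection{Consequences}

By overspill, the constant in Theorem~\ref{thm:balance} is independent of $Y$. Thus if $U_{\fin}=0$ then the form on $U \times V \times W^*$ is $(c,c)$-Hall for some standard $c$.

\begin{corollary} \label{cor:balance}
For any definable bilinear map, $\dim U/U_{\fin} \lesssim \dim V$, and there is a finite tuple $\bar{v}$ in $V$ with $\ann(\bar{v}) \subset U_{\fin}$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:balance} and~\ref{thm:hall} to a reduction.
\end{proof}

\begin{proposition} \label{prop:low}
Suppose $U_{\fin}=0$, and let $N$ be infinite. Then $U_{\low}=\{u \mid \rk u \ll N\}$ is a definable subspace. Both its dimension and the codimension of its annihilator are $\ll N$.
\end{proposition}

\begin{proof}
Call a subspace \defn{low} if it is definable, is contained in $U_{\low}$, and has dimension $\ll N$. We claim that $\codim \ann(Y) \ll N$ if $Y$ is low. By Corollary~\ref{cor:balance}, the space $V'=\{v \mid vY \text{ is finite}\}$ has codimension $\ll N$. By Lemma~\ref{lem:fin}, there is $Y_0 \subset Y$ of finite codimension with $V'Y_0$ finite. So $\ann(Y_0)$ has codimension $\ll N$. The space $Y$ is spanned by $Y_0$ and finitely many elements of rank $\ll N$, and the claim follows.

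Let $c$ be the Hall constant, and put $m=\lceil 16c \rceil$. Let $Y$ be low, let $u \in U_{\low}$, and put $A=\ann(Y+ku)$. Choose subspaces $X \subset U$, $A' \subset A$, and $W' \supset A'X$ maximizing
\[
\dim X-2c(\codim_V A'+\dim W').
\]
The maximum is at least $-2c\codim A$. The Hall inequality then shows that $\dim X$, $\codim_V A'$, and $\dim W'$ are all $\ll N$; in particular, $X \subset U_{\low}$. By maximality, the form on $U/X \times A' \times (W/W')^*$ is $(2c,2c)$-Hall. Theorem~\ref{thm:hall} gives $\bar{v} \in (A')^m$ with $\ann(\bar{v}) \subset X$. Thus $\ann(\bar{v})$ is low and contains $Y+ku$.

By (F4), some low subspace of the form $\ann(\bar{v})$, with $\bar{v} \in V^m$, is maximal among such subspaces. By the previous paragraph it equals $U_{\low}$.
\end{proof}

\section{Maps with finite annihilators} \label{s:nonsing}

\subsection{Set-up}

In \S \ref{s:nonsing}, we prove:

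\begin{theorem} \label{thm:nonsing}
There is no definable bilinear map $V \times U \to W$ such that $V$ is infinite, $\dim V \lesssim \dim U \lesssim \dim V$, and each non-zero element of $V$ or $U$ has finite annihilator.
\end{theorem}

Suppose we have such a map, and name its parameters. Put $N=\dim V$. By \eqref{eq:width}, we may assume $\dim W \lesssim N$. By (F2), the annihilators have bounded size. We say a space is \defn{$\sigma$-fine} over a finite set $C$ if it has a finite filtration by $C$-definable subspaces whose successive quotients have dimension at most $\sigma N$. Here $\sigma>0$ is standard.

\subsection{Refining filtrations}

The use of Schur's lemma for definable groups goes back to \cite{BCM,EW}. We combine it with Ramsey's theorem to get a quantitative statement.

\begin{lemma} \label{lem:split}
Let $H \subset V$ and $K \subset W$ be $\sigma$-fine over $C$, and let $G \subset U$ be infinite. Then there are $u_1,\ldots,u_5 \in G$ such that $\{h \in H \mid hu_1 \in K\}$ is $(\sigma/2)$-fine over $C \cup \{u_1,\ldots,u_5\}$.
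\end{lemma}

\begin{proof}
Let $E_{\bullet}$ be a $C$-definable filtration of $E=H \oplus K$ whose quotients $S_i=E_i/E_{i-1}$ have dimension at most $\sigma N$. Call a space \defn{big} if its dimension exceeds $\sigma N/2$. Color each tuple from $G$ of length at most five by its type over $C$, together with the list of which subquotients of the $S_i$ definable over it and $C$ are big. There are finitely many colors, by (F1). By Ramsey's theorem, there are distinct $u_1,\ldots,u_5$ such that increasing subtuples of equal length have equal color. Put
\[
\Gamma_a=\{(h,hu_a) \mid h \in H,\ hu_a \in K\} \subset E.
\]
For $a \ne b$ the intersection $\Gamma_a \cap \Gamma_b$ is finite, as it embeds in $\ann(u_a-u_b)$.

The spaces definable over $C \cup \{u_1,\ldots,u_5\}$ form an abelian category in which objects have finite length and Hom sets are finite. We must show that $\Gamma_1$ has no big composition factor. Suppose $S$ is one. Pass to the Serre quotient that kills all other simple objects. Each $S_i$ becomes either zero or $S$. In the second case, a subquotient of $S_i$ is non-zero exactly when it is big. Therefore, whether a given subquotient of $S_i$ defined from an increasing subtuple of the $u_a$ vanishes does not depend on the subtuple. We call this \defn{homogeneity}.

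In the quotient category, the $\Gamma_a$ are non-zero and pairwise intersect in zero. Let $i$ be minimal with $\Gamma_a \cap E_i \ne 0$; by homogeneity, it does not depend on $a$. Then $\Gamma_a \cap E_i$ is the image of a section $f_a \colon S_i \to E_i$. For $a<b$, the map $f_b-f_a$ is non-zero. Let $j$ be minimal such that its image lies in $E_j$; again, $j$ does not depend on $a$ and $b$. We obtain isomorphisms $g_{ab} \colon S_i \to S_j$ with $g_{ac}=g_{ab}+g_{bc}$.

Put $\alpha_a=g_{12}^{-1}g_{1a}$, an element of the finite field $\End(S_i)$. A polynomial in the $\alpha_a$ is represented by a definable linear relation on $S_i$, and it vanishes exactly when the image of that relation does. Homogeneity thus applies to polynomial equations among the $\alpha_a$. Comparing $(u_1,u_2,u_3)$ with $(u_1,u_2,u_4)$, we see that $\alpha_3$ and $\alpha_4$ have the same minimal polynomial. So $\alpha_4=\alpha_3^q$ for some power $q$ of $p$. Comparing $(u_1,u_2,u_3,u_4)$ with $(u_1,u_2,u_3,u_5)$ gives $\alpha_5=\alpha_3^q$. Hence $g_{45}=0$, a contradiction.
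\end{proof}

\begin{lemma} \label{lem:halve}
Let $H \subset V$ be $\sigma$-fine over $C$, let $G \subset U$ be infinite, and let $t \ge 1$. Over $C$ and $5t$ suitable elements of $G$, there is a $(\sigma/2)$-fine subspace of $H$ of codimension at most $(\dim W)/t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} $t$ times. At step $j$ take $K_j=Hg_1+\cdots+Hg_{j-1}$, where $g_i$ is the element $u_1$ produced at step $i$. This space is $\sigma$-fine over the parameters chosen so far. The subspace produced at step $j$ has codimension $\dim K_{j+1}/K_j$ in $H$, and these codimensions sum to at most $\dim W$.
\end{proof}

We also need to control conjugates.

\begin{lemma} \label{lem:conj}
There is a standard $c$ with the following property. If a definable subspace $H$ of $V$ or $U$ has dimension at most $2\sigma N$, with $\sigma>0$ standard, then its conjugates have dimension at most $c\sigma N$.
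\end{lemma}

\begin{proof}
Say $H \subset V$. We may assume $\sigma$ is small. Choose a standard integer $t$ between $\dim U/(8\sigma N)$ and $\dim U/(4\sigma N)$. For random $\bar{u} \in U^t$, a given non-zero $\bar{h} \in H^t$ satisfies $\sum h_iu_i=0$ with probability $O(1/|U|)$. Hence some $\bar{u}$ defines an injection $H^t \to W$. This is a first-order property, so each conjugate of $H$ has dimension at most $(\dim W)/t$.
\end{proof}

\subsection{Encoding a long chain}

We now construct many subspaces, and compress their parameters into a short tuple by universal hashing \cite{CW}.

\begin{proof}[Proof of Theorem~\ref{thm:nonsing}]
Put $\sigma_j=2^{-j^2}$, and fix a large standard $J$. For $j \ge J$ we construct a finite set $C_j$, and subspaces $V_j \subset V$ and $U_j \subset U$ that are $\sigma_j$-fine over $C_j$ and have at least half the dimension of $V$ and $U$. Given these, choose a term in each of the two filtrations with dimension between $\sigma_jN$ and $2\sigma_jN$. Let $H_j \subset V \oplus U$ be their direct sum. Also put $H_{J-1}=V \oplus U$.

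For $j=J$, apply Lemma~\ref{lem:halve} and its transpose repeatedly with large $t$, losing at most a quarter of the dimension. To pass from $j-1$ to $j$, apply each of them $2j-1$ times with $t=j^3$, taking the new parameters from the two summands of $H_{j-1}$. The total loss of dimension is small, since $\sum_{j>J} (2j-1)/j^3$ is small. We have $C_j=C_{j-1} \cup c_j$ for a tuple $c_j \in H_{j-1}^{10j^4}$.

Put $(v,u) \circ (v',u')=(vu',v'u) \in W^2$. For tuples $s$ and $x$ in $V \oplus U$ of lengths $4j^4$ and $16j^4$, define $s * x \in W^8$ as follows. Cut $x$ into four blocks of equal length, and for each block $b$ form $\sum_l s_l \circ b_l$.

Fix a standard $L>J$. For $J<j \le L$ we will choose a seed $s_j \in H_{j-2}^{4j^4}$; put $s_{L+1}=0$. Let $x_j \in H_{j-1}^{16j^4}$ consist of $c_j$ and $s_{j+1}$, padded with zeros. Put
\[
w=\sum_{j=J+1}^L s_j * x_j.
\]

We now specify the seeds. Consider all sequences $x_j',\ldots,x_L'$ of the above shape, with entries $c_i'$ and $s_{i+1}'$, satisfying two conditions. First, $(c_j',\ldots,c_L')$ has the same type as $(c_j,\ldots,c_L)$ over $C_{j-1}$. Second, the entries of $x_i'$ lie in the corresponding conjugate of $H_{i-1}$. Let $Z_j$ be the set of all resulting pairs $(x_j',\sum_{i>j} s_i' * x_i')$. This set is definable over $C_{j-1}$, and does not depend on our choice of seeds. By Lemma~\ref{lem:conj}, and since $J$ is large,
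\[
\log |Z_j| \le \sum_{i \ge j} 32c\,i^4\sigma_{i-1}N \le \tfrac{1}{3}\sigma_{j-2}N.
\]
Let $(x,z)$ and $(x',z')$ be distinct elements of $Z_j$, and let $s \in H_{j-2}^{4j^4}$ be random. The equation $s*x+z=s*x'+z'$ is impossible if $x=x'$. Otherwise it has probability $O(p^{-\sigma_{j-2}N})$, since annihilators have bounded size. We can therefore choose $s_j$ so that $(x,z) \mapsto s_j*x+z$ is injective on $Z_j$.

It follows that $x_j$ and $\sum_{i>j} s_i*x_i$ are definable from $C_{j-1}$, $s_j$, and $\sum_{i \ge j} s_i*x_i$. Since $x_j$ contains $c_j$ and $s_{j+1}$, induction shows that $H_J,\ldots,H_L$ are all definable over $C_J$, $s_{J+1}$, and $w$. These spaces are distinct, and the number of parameters does not depend on $L$. This contradicts (F1) for large $L$.
\end{proof}

\section{Random codes} \label{s:codes}

\subsection{Set-up}

In \S \ref{s:codes}, we prove:

\begin{theorem} \label{thm:field}
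For every definable bilinear map $V \times U \to W$, the space $U_{\fin}$ has finite codimension.
\end{theorem}

Suppose we have a counterexample. Passing to a reduction, and then to a transposed reduction, we may assume that $U_{\fin}=0$, $V_{\fin}=0$, and $U$ is infinite. Then $N=\dim V$ is infinite, and $\dim U \lesssim N$ by Corollary~\ref{cor:balance}. Using the transpose of Proposition~\ref{prop:low}, replace $V$ with $V/V_{\low}$ and $U$ with $\ann(V_{\low})$. Then replace $W$ with $VU$.

Put $d(E)=\st(\dim E/N)$. Now $d(U)$, $d(V)$, and $d(W)$ are finite, and $d(V)>0$. By overspill, there is a standard $\delta>0$ such that every non-zero $v \in V$ has rank at least $\delta N$. We name the parameters of this map.

For a subspace $A \subset V$, define its \defn{slope} by
\[
\kappa(A)=\inf \frac{d(BU')}{d(B)},
\]
where $B \subset A$ and $U' \subset U$ satisfy $d(B)>0$ and $d(U/U')=0$. We put $\kappa(A)=\infty$ if $d(A)=0$. Note that $d(BU') \ge \delta$ whenever $B \ne 0$ and $d(U/U')=0$. By overspill, we thus have the following criterion.
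\begin{itemize}
\item[($*$)] Suppose that for every standard $t$ there are $0 \ne B \subset A$ and $U' \subset U$ with $\codim U' \le N/t$ and $\dim BU' \le (\theta+1/t)\dim B$. Then there are $B \subset A$ and $U'$ with $d(B)>0$, $d(U/U')=0$, and $d(BU') \le \theta d(B)$.
\end{itemize}
In particular, the infimum defining a finite slope is attained.

\subsection{Properties of the slope}

We use the following theorem on trilinear forms \cite{AKZ,CM}, in the version of Lampert \cite[Theorem~1.2]{La}. If $T$ is a form on finite spaces $X \times Y \times Z$, and $T(x,y,-)=0$ for a proportion $p^{-r}$ of all pairs $(x,y)$, then $T$ has a null triple of total codimension at most $5r+4\log(r+1)+29$.

\begin{lemma} \label{lem:entropy}
Let $A \subset V$ and $K \subset W$ be subspaces, and let $s \ll N$. Let $S$ be the set of $v \in A$ with $\dim (vU+K)/K \le s$. Then $\st(\log|S|/N) \le d(K)/\kappa(A)$.
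\end{lemma}

\begin{proof}
Put $\eta=\sqrt{(s+1)/N}$, an infinitesimal. Choose a subspace $B \subset A$ maximizing $\log|S \cap B|-\eta \dim B$. Comparing with $A$ gives $d(B) \ge \st(\log|S|/N)$.

For $u \in U$, put $B_u=\{v \in B \mid vu \in K\}$ and $r(u)=\dim B/B_u$. By maximality, we have $|S \cap B_u| \le p^{-\eta r(u)}|S \cap B|$. On the other hand, the average of $|S \cap B_u|$ is at least $p^{-s}|S \cap B|$. Thus $\bE_u\, p^{-\eta r(u)} \ge p^{-s}$, and Jensen's inequality gives $\bE_u\, p^{-r(u)} \ge p^{-s/\eta}$.

As $s/\eta \ll N$, the theorem just quoted applies to $B \times U \times (W/K)^*$ and gives $B' \subset B$ and $U' \subset U$ of codimension $\ll N$ with $d(B'U') \le d(K)$. The result follows from the definition of $\kappa(A)$.
\end{proof}

An $a \times b$ matrix with entries in $U$ defines a linear map $V^b \to W^a$.

\begin{lemma} \label{lem:code}
Let $i$ and $j$ be standard positive integers. Let $\cA$ be an internal family of subspaces of $V$, each of slope greater than $i/j$, with $\log|\cA| \lesssim N$. Then for some standard $n \ge 1$ there is an $nj \times ni$ matrix over $U$ that is injective on $A^{ni}$ for all $A \in \cA$.
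\end{lemma}

\begin{proof}
By overspill, it suffices to find such a matrix for every infinite $n$. Choose it at random. Fix $A \in \cA$ and a standard $\theta$ with $i/j<\theta<\kappa(A)$. A non-zero $\bar{v} \in A^{ni}$ lies in the kernel with probability $p^{-nje}$, where $e=\dim \sum_l v_lU \ge \delta N$.

We count the tuples with given $e$. Put $m=\lfloor \sqrt{n} \rfloor$ and $s=(\dim W)/m \ll N$. Choosing greedily, we can find at most $m$ coordinates of $\bar{v}$ whose images sum to a space $K$ with $\dim (v_lU+K)/K \le s$ for all $l$. There are at most $|V|^m$ possibilities for $K$, and $\dim K \le e$. Given $K$, each coordinate has at most $p^{e/\theta}$ possible values, by Lemma~\ref{lem:entropy}. The probability that the matrix is not injective on $A^{ni}$ is therefore at most
\[
(\dim W+1) \cdot |V|^m \cdot p^{-n\delta N(j-i/\theta)}.
\]
This has the form $p^{-h}$ with $h \gg N$. A union bound over $\cA$ finishes the proof.
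\end{proof}

The last two lemmas do not use definability. They remain valid if $U$ is replaced by a subspace $U'$ with $d(U/U')<\delta$, and slopes are computed with respect to $U'$. Although dimension need not be preserved by conjugation, we now show that slope is.

\begin{proposition} \label{prop:slope}
Conjugate definable subspaces of $V$ have the same slope.
\end{proposition}

\begin{proof}
Let $A$ and $A'$ be conjugate, and suppose $\kappa(A)<\theta=i/j$. It suffices to show $\kappa(A') \le \theta$. Choose $B \subset A$ and $U'$ with $d(U/U')=0$ and $d(BU')<\theta d(B)$.

Let $t$ be a large standard integer. Among subspaces $B_1 \subset B$, $U_1 \subset U$, and $W_1 \supset BU'+B_1U_1$, minimize
\[
8t \codim U_1+\dim B/B_1+\dim W_1/BU'.
\]
The minimum is at most $8t\codim U' \ll N$, so $d(W_1)<\theta d(B_1)$. By minimality, the form on $U/U_1 \times B_1 \times (W/W_1)^*$ is $(1/8t,1/8t)$-Hall. By Lemma~\ref{lem:sum} and Theorem~\ref{thm:hall}, there is $\bar{v} \in B_1^t$ such that the map $(U/U_1)^t \to W/W_1$ given by $\bar{u} \mapsto \sum v_lu_l$ is injective.

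Let $U(\bar{v})$ be the sum of the coordinate projections of $\{\bar{u} \in U^t \mid \sum v_lu_l=0\}$. This space is definable and is contained in $U_1$. A matrix over $U(\bar{v})$ of size $nj \times ni$, with $n$ standard, maps $B_1^{ni}$ into $W_1^{nj}$, so is not injective on $A^{ni}$. This is a first-order property for each $n$. Hence there is $\bar{v}'$ such that $A'$ and $U(\bar{v}')$ have the same property.

The space $U(\bar{v}')$ has codimension at most $(\dim W)/t$, since its $t$th power contains the kernel of a map $U^t \to W$. Lemma~\ref{lem:code} shows that $A'$ has slope at most $\theta$ with respect to $U(\bar{v}')$. As $t$ is arbitrary, ($*$) gives $\kappa(A') \le \theta$.
\end{proof}

\subsection{Removing the zero divisors}

Put $\kappa=\kappa(V)$, a positive real number. Call $B \subset V$ \defn{tight} if $d(B)>0$ and $d(BU')=\kappa d(B)$ for some $U'$ with $d(U/U')=0$. A tight subspace has $d(B) \ge \delta/\kappa$. Let $\cB$ be the set of definable subspaces of $V$ of slope $\kappa$. These are exactly the definable subspaces containing a tight subspace.

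\begin{lemma} \label{lem:uniform}
There is $A \in \cB$ such that the members of $\cB$ contained in $A$ are closed under finite intersections.
\end{lemma}

\begin{proof}
Two tight subspaces $B$ and $B'$ have a common witness $U'$, and
\[
d((B+B')U')+d((B \cap B')U') \le d(BU')+d(B'U').
\]
It follows that $B+B'$ is tight, and that $B \cap B'$ is tight unless $d(B \cap B')=0$.

For $A \in \cB$, let $\tau(A)$ be the supremum of $d(B)$ over tight $B \subset A$. The infimum $\tau$ of these numbers is positive. Choose $A$ with $\tau(A)<2\tau$. If $A',A'' \subset A$ belong to $\cB$ but $A' \cap A''$ does not, then the previous paragraph gives $\tau(A) \ge \tau(A')+\tau(A'') \ge 2\tau$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $A$ be as in Lemma~\ref{lem:uniform}. Write $A_u=A \cap \ann(u)$, and put
\[
X=\{u \in U \mid A_u \in \cB\}.
\]
This is a subspace, by the choice of $A$. By Proposition~\ref{prop:slope} and (F1), it is definable, and $\kappa(A_u)$ takes finitely many values. We can thus choose $i/j>\kappa$ such that $\kappa(A_u)>i/j$ for all $u \notin X$.

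Apply Corollary~\ref{cor:balance} and Lemma~\ref{lem:fin} to the transpose of $A \times X \to W$. We obtain $u_1,\ldots,u_m \in X$ and $X_0 \subset X$ of finite codimension such that $A'=A_{u_1} \cap \cdots \cap A_{u_m}$ has finite product with $X_0$. Enlarging the tuple, we may assume that it spans $X/X_0$. Then $W_0=A'X$ is finite. Moreover, $A' \in \cB$. Let $B \subset A'$ be tight, with witness $U'$.

Slopes with respect to $U'$ and $U$ agree. By Lemma~\ref{lem:code}, there is an $nj \times ni$ matrix over $U'$ that is injective on $A_u^{ni}$ for every $u \notin X$. Let $H$ be its kernel on $(A')^{ni}$, a definable space. The matrix maps $B^{ni}$ into $(BU')^{nj}$, and so
\[
d(H) \ge n(i-j\kappa)\,d(B)>0.
\]
By construction, if $0 \ne h \in H$ and $u \notin X$ then $hu \ne 0$ in $W^{ni}$. Since $W_0$ is finite, the induced map
\[
H \times U/X \to (W/W_0)^{ni}
\]
has finite annihilators on both sides. Finally, $d(U/X) \ge \delta$, because a non-zero $v \in A'$ has rank at least $\delta N$ and $vX$ is finite. This contradicts Theorem~\ref{thm:nonsing}.
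\end{proof}

\section{The main theorems} \label{s:main}

A pseudofinite structure is elementarily equivalent to an ultraproduct of finite structures, and each conclusion below is first-order once the defining formulas and finite bounds are fixed. We may therefore work in $\cM$.

\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
The group $C$ has finite exponent $e$, by (F1). We induct on $e$, the case $e=1$ being trivial. Let $p$ be a prime dividing $e$. Apply Theorem~\ref{thm:field} and Lemma~\ref{lem:fin} to the map $A/pA \times B/pB \to C/pC$. We obtain definable subgroups $A_1$ and $B_1$ of finite index, and a finite subgroup $F \subset C$, such that $\beta(A_1,B_1) \subset pC+F$. The exponent of $(pC+F)/F$ divides $e/p$. Now apply the inductive hypothesis to $A_1 \times B_1 \to (pC+F)/F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
By \cite[Proposition~1.2]{MT}, the theorem holds in general if it holds for $p$-groups of nilpotency class at most two. Let $G$ be such a group, with center $Z$. The commutator is a definable bi-additive map $G/Z \times G/Z \to Z$. Let $A_0$ and $B_0$ be as in Theorem~\ref{thm:bilinear}. The preimage of $A_0 \cap B_0$ in $G$ is a definable normal subgroup of finite index whose derived subgroup is finite.
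\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Let $R$ be the ring, and let $I$ be the set of $x \in R$ such that $xR$ and $Rx$ are finite. This set is definable by (F2), and is an ideal by associativity or the Jacobi identity. Apply Theorem~\ref{thm:bilinear} to the multiplication, and put $I_0=A_0 \cap B_0$. Then $I_0 \subset I$, so $I$ has finite index. The group $I$ is generated by $I_0$ and finitely many further elements, each of which has finite product with $R$ on both sides. Since $I_0^2$ is finite, so is $I^2$.
\end{proof}

\end{document}
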